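\documentclass[aop,preprint]{imsart}
\RequirePackage{amsthm,amsmath,amssymb}
\RequirePackage[numbers]{natbib}

\startlocaldefs
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\hd}{\hat\partial}
\endlocaldefs

\begin{document}

\begin{frontmatter}
\title{On existence of Markov chains with a given $Q$-matrix and a given invariant distribution}
\author{Claude}
\date{Autonomous unpublished manuscript}
\runtitle{$Q$-matrices and invariant distributions}

\begin{abstract}
In 1979 Williams asked when a matrix $Q$ and a probability $m$ on a countable set are the $Q$-matrix and an invariant distribution of a Markov chain. We answer this question for totally instantaneous matrices. Under his hypotheses the chain exists if and only if any two states have finite effective conductance in the network with conductances $m_iq_{ij}+m_jq_{ji}$. When stable states are present, we take the trace on the instantaneous states. This gives a condition which is always necessary, and which is sufficient if every instantaneous state exchanges infinite flux with the others in the trace. The chain is built by adding to the jump part of the trace a second part which the $Q$-matrix does not record. Finally we show that the set of all matrices for which the chain exists is not Borel, so that no criterion of the above countable kind covers every $Q$.
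\end{abstract}

\end{frontmatter}

\section{Introduction}\label{INTRO}

The $Q$-matrix of a Markov chain lists the rates of its jumps from one state to another. If the chain has instantaneous states, these jumps need not account for all of its motion, and it is no longer clear which matrices occur. The aim of this paper is to study this question when an invariant distribution is prescribed as well.

Let $E$ be a countable set. A \emph{transition function} is a semigroup $P(t)=(p_{ij}(t))$ of stochastic matrices on $E$ with $p_{ii}(t)\to1$ as $t\downarrow0$. By theorems of Doob and Kolmogorov the derivative $Q=P'(0)$ exists and
\[
 0\le q_{ij}<\infty\quad(i\ne j),\qquad q_i:=-q_{ii}\in[0,\infty].
\]
A state $i$ is \emph{stable} if $q_i<\infty$ and \emph{instantaneous} otherwise. Now fix any matrix $Q$ with entries in these ranges and a probability $m$ with all $m_i>0$. Call $(Q,m)$ \emph{realizable} if some transition function satisfies $P'(0)=Q$ and $mP(t)=m$. Put $f_{ij}:=m_iq_{ij}$ for $i\neq j$ and $f_{ii}:=0$. Williams \cite{W79} (see also the end of Chapter~III of \cite{RW}) posed the problem of deciding when $(Q,m)$ is realizable, given that
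\begin{equation}\label{EQW}
 \sum_j f_{ij}=\sum_j f_{ji}=m_iq_i\le\infty
\end{equation}
for every $i\in E$.

Zhang, Lin and Hou \cite{ZLH} solved the problem for matrices with at most one instantaneous state; see also \cite{GPZ}. When $f$ is symmetric, the chain can be constructed from a Dirichlet form, see \cite{W79,RW86}. When no invariant distribution is prescribed, Williams \cite{W76} characterized the $Q$-matrices all of whose states are instantaneous. To our knowledge no criterion has been given for a non-symmetric $f$ with infinitely many instantaneous states.

For a function $u$ on $E$ let
\[
 \mathbf D(u):=\sum_{i,j}f_{ij}\big(u(i)-u(j)\big)^2 .
\]
We shall prove that if all states are instantaneous and \eqref{EQW} holds, then $(Q,m)$ is realizable if and only if
\begin{equation}\label{EQCOND}
 \inf\{\mathbf D(u):u(a)=0,\ u(b)=1\}<\infty\qquad\text{for all }a\ne b .
\end{equation}
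Thus the antisymmetric part of $f$ plays no role, however large it is. We also settle the totally instantaneous case without \eqref{EQW}, and we extend the criterion to a large class of matrices with stable states. We do not obtain a criterion for every $Q$. We prove instead that no Borel criterion exists in that generality.

The approach comes from Li and Ying \cite{LY}, who computed the trace of linear Brownian motion on a closed nowhere dense set of positive measure. That trace has two parts. One is a jump part, given by the Feller measure of the excursions through the gaps. The other is carried by the limit points of the gaps, and it can be removed without changing the jump measure. We use this splitting in the opposite direction. The stable states play the role of the gaps, and $Q$ determines their Feller measure. The second part, carried by limit points which are not states, is ours to choose. We choose it so that each jump is closed up into a cycle of length at most three.

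Several other tools are borrowed. Motion which the $Q$-matrix does not record goes back to Feller and McKean \cite{FM}, and fictitious states are central to \cite{W76}. The construction of a resolvent from a boundary form and a Feller measure follows Fukushima \cite{F69} and Kunita \cite{K70}; see \cite{CFY} for traces in general. That cycles of bounded length yield a sector condition is well known, see \cite{M06}.

Write $S$ for the set of stable states and $I$ for the set of instantaneous states. Our standing assumption is weaker than that of Williams:
\begin{description}
\item[(\textbf{H})] \eqref{EQW} holds for every $i\in S$.
\end{description}
For bounded $u$ and $i\in S$ put $Qu(i):=\sum_{j\ne i}q_{ij}(u(j)-u(i))$, and set
\[
 \cD:=\Big\{u:\ u\text{ is bounded},\ \mathbf D(u)<\infty,\ \sup_{i\in S}|Qu(i)|<\infty\Big\}.
\]
A countable family of functions is called \emph{perfect} if it separates the points of $I$ and the topology it generates on $I$ has no isolated point. We write $\langle g,h\rangle:=\sum_im_ig(i)h(i)$. For a measure $\mu$ on a product space we write
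\[
 \mu(v\otimes u):=\int v(x)u(x')\,\mu(dx,dx'),\qquad \mu[u]:=\int|u(x)-u(x')|^2\mu(dx,dx').
\]

We use the following facts from Chapters 1 and 2 of \cite{A}. Nonnegative matrices $(R_\lambda)_{\lambda>0}$ form the resolvent of a transition function if and only if they satisfy the resolvent equation, $\lambda R_\lambda1=1$, and $\lambda R_\lambda(i,i)\to1$ as $\lambda\to\infty$. The $Q$-matrix is then the entrywise limit of $\lambda(\lambda R_\lambda-\mathrm{Id})$.

The paper is arranged as follows. In \S\ref{TRACE} we derive the necessary conditions and define the jump measure of the trace on $I$. Theorem~\ref{THMTR} shows that functions in $\cD$ have finite energy for this measure. In \S\ref{FICT} we construct a chain from a system of short cycles, see Proposition~\ref{PROP}. The criteria are Theorem~\ref{THMMIX} for matrices with stable states and Theorem~\ref{THMTI} for totally instantaneous matrices. The non-Borel result is Theorem~\ref{THMNB}.

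\section{Traces of Markov chains and their Feller measures}\label{TRACE}

We begin with necessary conditions. Suppose that $P$ realizes $(Q,m)$. Let $\hat P$ be its adjoint with respect to $m$, which is again a transition function, and let $R_\lambda,\hat R_\lambda$ be the two resolvents. Put $J_t(i,j):=m_ip_{ij}(t)/t$ and
\[
 \cA:=\Big\{u:\ u\text{ is bounded},\ \sup_{t>0}J_t[u]<\infty\Big\}.
\]
A Lipschitz function of finitely many members of $\cA$ is in $\cA$. By Fatou's lemma $\mathbf D(u)<\infty$ for $u\in\cA$.

\begin{lemma}\label{LMNEC}
For bounded $g$ we have $R_\lambda g\in\cA\cap\cD$ and $\hat R_\lambda g\in\cA$. The family $\{R_n1_j:n\ge1,\ j\in E\}$ separates the points of $E$, and no instantaneous state is isolated in the topology it generates on $E$.
\end{lemma}
\begin{proof}
Let $u=R_\lambda g$. Then $u-P(t)u=\int_0^tP(s)(g-\lambda u)\,ds$, so $\|u-P(t)u\|_\infty\le2t\|g\|_\infty$. Invariance gives $J_t[u]=2\langle u,u-P(t)u\rangle/t$, and hence $u\in\cA$. The same argument applies to $\hat P$, which has the same class $\cA$. For $i\in S$, (\textbf H) and Scheff\'e's lemma give $(P(t)u(i)-u(i))/t\to Qu(i)$. Therefore $|Qu|\le2\|g\|_\infty$ on $S$.

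The family separates points because $nR_n1_j\to1_j$ pointwise. If $a$ is isolated, then $1_a$ is a Lipschitz function of finitely many members of the family, so $1_a\in\cA$. Since $m_a(1-p_{aa}(t))/t\le J_t[1_a]$, the state $a$ is stable.
\end{proof}

In the rest of this section only $Q$ and $m$ are given. Let $Z$ be the minimal $Q$-chain started in $S$ and run until the time $\zeta$ at which it jumps into $I$ or explodes. Let $p^S_t$ be its transition function and $\varphi_\lambda$ its resolvent, extended by zero outside $S\times S$. A hat marks the corresponding objects for the rates $\hat q_{ij}:=f_{ji}/m_i$. Reversing finite paths shows that $p^S_t$ and $\hat p^S_t$ are adjoint with respect to $m$.

\begin{lemma}\label{LMRED}
There is a set $C\subset S$ such that $f_{ij}=f_{ji}=0$ for $i\in C$, $j\notin C$, the restriction of $p_t^S$ to $C$ is stochastic and preserves $m|_C$, and $\zeta,\hat\zeta<\infty$ almost surely from every state of $S\setminus C$.
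\end{lemma}
\begin{proof}
The function $h(i):=P_i(\zeta=\infty)$ satisfies $p_t^Sh=h$. Therefore
\[
 \langle h,h\rangle\le\langle p_t^S1,p_t^S(h^2)\rangle\le\langle1,p_t^S(h^2)\rangle\le\langle h,h\rangle .
\]
Equality forces $p_t^S1(i)=1$ whenever $h(i)>0$, so $h=1_C$ for some set $C$. A fixed vector of a Hilbert space contraction is fixed by the adjoint, so $\hat p^S_t1_C=1_C$. Thus both chains stay in $C$ forever when started there. By symmetry $\hat\zeta<\infty$ almost surely outside $C$.
\end{proof}

A realization on $E\setminus C$, together with the minimal chain on $C$, gives one on $E$. In all constructions we may therefore discard $C$ and assume that $\zeta$ and $\hat\zeta$ are finite. From now on $m$ is only required to be a finite measure.

Let $\partial$ and $\hd$ be disjoint copies of $S^{\mathbb N}$, each with the $\sigma$-field of shift-invariant measurable sets, and put
\[
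 B:=I\cup\partial\cup\hd .
\]
The \emph{exit point} $\xi$ of $Z$ is the state of $I$ to which it jumps or, if it explodes, its sequence of states regarded as a point of $\partial$. The exit point $\hat\xi\in I\cup\hd$ of $\hat Z$ is defined likewise. For $\lambda\ge0$ set
\[
 H_\lambda(i,\cdot):=E_i[e^{-\lambda\zeta};\xi\in\cdot\,]\quad(i\in S),\qquad H_\lambda(a,\cdot):=\delta_a\quad(a\in I).
\]
The Markov property gives
\begin{equation}\label{EQH}
 H_\lambda-H_\mu=(\mu-\lambda)\varphi_\lambda H_\mu\quad(\lambda>0,\ \mu\ge0),\qquad \lambda\varphi_\lambda1+H_\lambda1=1,
\end{equation}
and the same with hats. Define finite measures on $B\times B$ by
\[
 U_\lambda:=\lambda\sum_{i\in S}m_i\hat H_0(i,\cdot)\otimes H_\lambda(i,\cdot),\qquad
 M_\lambda:=U_\lambda+\lambda\sum_{a\in I}m_a\delta_{(a,a)} .
\]
For bounded $u$ and $v$, \eqref{EQH} yields
\begin{align*}
 (\mu-\lambda)\langle\hat H_\lambda v,H_\mu u\rangle
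 &=(\mu-\lambda)\langle\hat H_0v,H_\mu u-\lambda\varphi_\lambda H_\mu u\rangle\\
 &=\langle\hat H_0v,\mu H_\mu u-\lambda H_\lambda u\rangle .
\end{align*}
Hence, for all $\lambda,\mu\ge0$,
\begin{equation}\label{EQM}
 M_\mu-M_\lambda=(\mu-\lambda)\sum_{i\in E}m_i\hat H_\lambda(i,\cdot)\otimes H_\mu(i,\cdot),
\end{equation}
and the same identity holds for $U_\mu-U_\lambda$ with the sum restricted to $S$.

The case $\mu=0$ shows that the two marginals of $M_\lambda$ are $\lambda\sum_im_i\hat H_\lambda(i,\cdot)$ and $\lambda\sum_im_iH_\lambda(i,\cdot)$. Denote their sum by $\nu_\lambda$. Then $\nu_\lambda$ increases with $\lambda$ while $\nu_\lambda/\lambda$ decreases. So any two of these measures are comparable.

By \eqref{EQM}, $U_\lambda$ increases as $\lambda\to\infty$. Its limit $U$ is the \emph{Feller measure}, and it is carried by $(I\cup\hd)\times(I\cup\partial)$. The jump measure of the trace is
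\[
 N:=U+\sum_{a,b\in I}f_{ab}\,\delta_{(a,b)} .
\]
For $a,b\in I$ and $j\in S$, duality gives $m_j\hat H_\lambda(j,\{a\})=\sum_{k\in S}f_{ak}\varphi_\lambda(k,j)$. Therefore $U_\lambda(\{(a,b)\})=\sum_{k\in S}f_{ak}(H_0-H_\lambda)(k,\{b\})$, and
\begin{equation}\label{EQFC}
 \check f_{ab}:=N(\{(a,b)\})=f_{ab}+\sum_{k\in S}f_{ak}P_k(\xi=b).
\end{equation}

\begin{theorem}\label{THMTR}
For every $u\in\cD$ there is a bounded measurable function $\check u$ on $B$ such that $\check u=u$ on $I$ and $N[\check u]<\infty$.
\end{theorem}
\begin{proof}
Let $F\subset S$ be finite, and let $\xi_F,\hat\xi_F$ be the first states outside $F$ visited by the two chains. Repeat the construction above with $F$ in place of $S$, marking the resulting objects with a superscript $F$. There is no explosion inside $F$, and as in \eqref{EQFC},
\[
 U^F(\{(x,x')\})=\sum_{k\in F}f_{xk}P_k(\xi_F=x'),\qquad x,x'\notin F.
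\]
Put $\Gamma(k):=\sum_{l\ne k}q_{kl}(u(l)-u(k))^2$ and $\kappa:=4\|u\|_\infty\sup_S|Qu|$. If $|c|\le\|u\|_\infty$, then $Q(u-c)^2=\Gamma+2(u-c)Qu\le\Gamma+\kappa$ on $S$. Dynkin's formula gives
\[
 E_k\big(u(\xi_F)-c\big)^2\le(u(k)-c)^2+\varphi_0^F(\Gamma+\kappa)(k).
\]
Take $c=u(x)$, multiply by $f_{xk}$, and sum over $x\notin F$ and $k\in F$. Since
\[
 \sum_{x\notin F}\sum_{k\in F}f_{xk}\varphi^F_0(k,j)=m_j\hat H^F_01(j)=m_j,\qquad j\in F,
\]
we obtain $U^F[u]\le2\mathbf D(u)+\kappa m(E)=:\kappa'$. Now $U^F_\lambda\le U^F$, and the exit time from $F$ is at most $\zeta$. So for every $\lambda$,
\begin{equation}\label{EQKAP}
 \lambda\sum_{i\in F}m_i\,(\hat E_i\otimes E_i)\Big[e^{-\lambda\zeta}\big(u(\hat\xi_F)-u(\xi_F)\big)^2\Big]\le\kappa' .
\end{equation}

Take finite sets $F_n\uparrow S$. By weak compactness and Mazur's lemma, there are convex combinations of the pairs $(u(\hat\xi_{F_n}),u(\xi_{F_n}))$, with indices tending to infinity, which converge almost surely under all $\hat P_i\otimes P_i$. Define $\check u$ on $\hd$ and on $\partial$ as the upper limit of the first and of the second component. Here $u(\xi_F)$ is read as $0$ on sequences that never leave $F$.

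Deleting the first term of a sequence does not change $\xi_{F_n}$ for large $n$, so $\check u$ is shift-invariant. On $\{\xi\in I\}$ we have $\xi_{F_n}=\xi$ for large $n$, and likewise with hats. Convexity and Fatou's lemma turn \eqref{EQKAP} into $U_\lambda[\check u]\le\kappa'$. Hence $N[\check u]\le\kappa'+\mathbf D(u)$.
\end{proof}

\begin{remark}
The bound on $Qu$ in the definition of $\cD$ matters. Take two states $a,b$. For each $n\geq1$ add a directed path of $n^2$ new states from $a$ to $b$ and another from $b$ to $a$, with $f=1$ on each edge. Linear interpolation along the paths separates $a$ from $b$ with finite $\mathbf D$. But $\check f_{ab}=\infty$, so no member of $\cD$ separates them, and $(Q,m)$ is not realizable.
\end{remark}

\section{Fictitious states and stationary chains}\label{FICT}

The measure $N$ need not be balanced, so in general it cannot be the whole flow of a stationary process. We now add the missing flow in such a way that no entry of $Q$ changes.

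\subsection{Construction via short cycles}

Let $Y$ be a countable set disjoint from $B$, whose points will be fictitious states, and put $B^*:=B\cup Y$. A \emph{cycle} is a tuple $c=(x_1,\dots,x_n)$ in $B^*$ with $n=2$ or $3$. Its edges are the pairs $(x_k,x_{k+1})$, where $x_{n+1}:=x_1$. A measure $\Pi$ on cycles has an \emph{edge measure} $N^*$, defined by
\[
 \int h\,dN^*:=\int\sum_kh(x_k,x_{k+1})\,\Pi(dc),\qquad h\ge0 .
\]
The two marginals of $N^*$ coincide.

Let $\Phi:B^*\to\ell^2$ be bounded, measurable, and injective on $I$. Put $A_a:=\Phi^{-1}(\Phi(a))$ for $a\in I$. We call $(Y,\Pi,\Phi)$ a \emph{completion} of $N$ if the following conditions hold.
\begin{itemize}
\item[(C1)] $N^*[\Phi]<\infty$.
\item[(C2)] $N^*=N+G$, where $G$ is a measure vanishing on $B^*\times\partial$, on $\hd\times B^*$, and on $A_a\times A_b$ for all distinct $a,b\in I$.
\item[(C3)] $\Phi(y)\notin\Phi(I)$ and $N^*(I\times\{y\})=\infty$ for every $y\in Y$.
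\end{itemize}

\begin{proposition}\label{PROP}
If $N$ has a completion, then there is a transition function preserving $m$ whose $Q$-matrix $Q'$ agrees with $Q$, except possibly at the diagonal entries in $I$. For $a\in I$ we have $q'_a=\infty$ whenever $\sum_jf_{aj}=\infty$ or $N^*(\{a\}\times Y)=\infty$.
\end{proposition}
\begin{proof}
\emph{Step 1. The trace form.} For a cycle $c$ put
\[
 e_c(u,v):=\sum_kv(x_k)\big(u(x_k)-u(x_{k+1})\big).
\]
Then $e_c(u,u)=\frac12\sum_k(u(x_k)-u(x_{k+1}))^2$, and $e_c(u,v)$ is unchanged if a constant is added to $u$ or to $v$. Subtracting $v(x_1)$ and using $n\le3$, we get $|e_c(u,v)|\le2e_c(u,u)^{1/2}e_c(v,v)^{1/2}$.

Let $\cF$ be the space of measurable functions on $B^*$, modulo $\nu_1$-null subsets of $B$, for which
\[
 \|u\|^2:=N^*[u]+\int u^2d\nu_1<\infty .
\]
This is well defined: by (C2), on $\partial$ and on $\hd$ the marginal of $N^*$ is a marginal of $U$, which vanishes on $\nu_1$-null sets. Evaluation at a point of $I$ is continuous, and by (C3) so is evaluation at a point of $Y$. Fatou's lemma then shows that $\cF$ is a Hilbert space. It is a lattice and contains the constants. By (C1) it also contains
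\[
 \chi_{a,r}:=\big(1-|\Phi-\Phi(a)|/r\big)^+,\qquad a\in I,\ r>0,
\]
and $\chi_{a,r}\downarrow1_{A_a}$ as $r\downarrow0$.

By (C1) and (C3), for each $y\in Y$ the numbers $N^*(\{(a,y)\})$, $a\in I$, are finite and have infinite sum. Consequently
\begin{equation}\label{EQY}
 u\in\cF\text{ and }u=0\text{ on a cofinite subset of }I\quad\Longrightarrow\quad u=0\text{ on }Y.
\end{equation}

For $u,v\in\cF$ define
\[
 \cE(u,v):=\int e_c(u,v)\,\Pi(dc),\qquad \cE_\lambda(u,v):=\cE(u,v)+M_\lambda(v\otimes u).
\]
These are bounded bilinear forms. We have $\cE(u,u)=\frac12N^*[u]$, $\cE(1,u)=\cE(u,1)=0$, and $|\cE(u,v)|\le2\cE(u,u)^{1/2}\cE(v,v)^{1/2}$. Moreover
\[
 M_\lambda(u\otimes u)=\tfrac12\int u^2d\nu_\lambda-\tfrac12U_\lambda[u],\qquad M_\lambda(u\otimes u)\ge-\tfrac12\int u^2d\nu_\lambda .
\]
Since $U_\lambda\le N^*$, it follows that
\begin{equation}\label{EQCO}
 \int u^2d\nu_\lambda\le2\cE_\lambda(u,u),\qquad \cE(u,u)\le2\cE_\lambda(u,u).
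\end{equation}

Let $U-U_\lambda$ denote the increasing limit of $U_\mu-U_\lambda$, and put
\[
 N_\infty:=\sum_{a,b\in I}f_{ab}\delta_{(a,b)}+G,\qquad N_\lambda:=N_\infty+(U-U_\lambda).
\]
If $u,v\in\cF$ are nonnegative and $uv=0$, then $N^*(v\otimes u)=-\cE(u,v)<\infty$, and so
\begin{equation}\label{EQOFF}
 \cE_\lambda(u,v)=-N_\lambda(v\otimes u)\le0 .
\end{equation}
This gives a \emph{maximum principle}: if $\cE_\lambda(w,v)\ge0$ for all $v\ge0$, then $w\ge0$. Indeed, $\cE_\lambda(w^-,w^-)=\cE_\lambda(w^+,w^-)-\cE_\lambda(w,w^-)\le0$.

\smallskip
\emph{Step 2. The resolvent.} Let $g$ be a bounded function on $E$. By \eqref{EQCO} and the Lax--Milgram theorem there is a unique $W_\lambda g\in\cF$ with
\[
 \cE_\lambda(W_\lambda g,v)=\langle g,\hat H_\lambda v\rangle,\qquad v\in\cF .
\]
Define
\[
 R_\lambda g:=\varphi_\lambda g+H_\lambda W_\lambda g .
\]
By the maximum principle, $W_\lambda$ and $R_\lambda$ preserve positivity. The first marginal of $M_\lambda$ gives $\cE_\lambda(1,v)=\lambda\langle1,\hat H_\lambda v\rangle$. Hence $\lambda W_\lambda1=1$, and $\lambda R_\lambda1=1$ by \eqref{EQH}.

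Taking $v=1$ and using the second marginal, we get $\lambda\langle1,H_\lambda W_\lambda g\rangle=\langle g,\hat H_\lambda1\rangle$. Hence $\langle1,\lambda R_\lambda g\rangle=\langle1,g\rangle$. In particular $\lambda R_\lambda$ is given by a stochastic matrix which preserves $m$.

To check the resolvent equation, let $w:=W_\mu g$ and $h:=R_\mu g$. By \eqref{EQM} and \eqref{EQH},
\begin{align*}
 \cE_\lambda(w,v)&=\langle g,\hat H_\mu v\rangle+(\lambda-\mu)\langle H_\mu w,\hat H_\lambda v\rangle\\
 &=\langle g+(\lambda-\mu)h,\hat H_\lambda v\rangle .
\end{align*}
Thus $W_\lambda(g+(\lambda-\mu)h)=w$. Using \eqref{EQH} again, and the resolvent equation for $\varphi$, we obtain $R_\lambda(g+(\lambda-\mu)h)=\varphi_\mu g+H_\mu w=h$.

It remains to show that $\lambda R_\lambda(i,i)\to1$. For $i\in S$ this follows from $R_\lambda(i,i)\ge1/(\lambda+q_i)$. For $a\in I$ put $w_a:=\lambda W_\lambda1_a$, leaving the dependence on $\lambda$ implicit. Then $0\le w_a\le1$, $w_a(b)=\lambda R_\lambda(b,a)$ for $b\in I$, and
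\begin{equation}\label{EQWA}
 \cE_\lambda(w_a,v)=\lambda m_av(a),\qquad v\in\cF .
\end{equation}
By \eqref{EQCO}, $\cE(w_a,w_a)\le2\lambda m_a$. Take $v=\chi_{a,r}$ in \eqref{EQWA} and divide by $\lambda$. For fixed $r$ this gives
\[
 m_a\le O(\lambda^{-1/2})+m_aw_a(a)+\sum_{b\in I\setminus\{a\}}m_b\chi_{a,r}(b)+\sum_{i\in S}m_iH_\lambda1(i).
\]
Letting $\lambda\to\infty$ and then $r\downarrow0$, we get $w_a(a)\to1$. So $R_\lambda$ is the resolvent of a transition function preserving $m$. Let $Q'$ be its $Q$-matrix.

\smallskip
\emph{Step 3. Entries with a stable index.} Let $j,k\in S$ be distinct and let $a\in I$. By considering the first jump of $Z$ we see that $q'_j\le q_j$ and
\[
 R_\lambda(j,k)\ge\frac{q_{jk}}{(\lambda+q_j)(\lambda+q_k)},\qquad R_\lambda(j,a)\ge\frac{q_{ja}}{\lambda+q_j}R_\lambda(a,a).
\]
For $v\ge0$ we have $\langle1_j,\hat H_\lambda v\rangle\ge f_{aj}v(a)/(\lambda+q_j)$. So the maximum principle gives
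\[
 R_\lambda(a,j)\ge\frac{q_{aj}}{\lambda+q_j}R_\lambda(a,a).
\]
Hence $q'_{ji}\ge q_{ji}$ and $q'_{ij}\ge q_{ij}$ for all $i\ne j$. On the other hand, Fatou's lemma and the invariance of $m$ show that both $\sum_{i\ne j}m_jq'_{ji}$ and $\sum_{i\ne j}m_iq'_{ij}$ are at most $m_jq'_j\le m_jq_j$. By (\textbf H) all these inequalities are equalities.

\smallskip
\emph{Step 4. No jump is lost.} Let $a,b\in I$ be distinct, so that $q'_{ab}=\lim\lambda w_b(a)$. Fix $0<\epsilon<1$ and put
\[
 z:=w_b-(1-\epsilon)\lambda^{-1}q_{ab}\,w_a .
\]
For large $\lambda$ we have $z(b)\ge1-\epsilon$. By \eqref{EQOFF} and \eqref{EQWA},
\begin{align*}
 \cE_\lambda(z^-,z^-)&=\cE_\lambda(z^+,z^-)-\cE_\lambda(z,z^-)\\
 &\le-f_{ab}z^-(a)z^+(b)+(1-\epsilon)f_{ab}z^-(a)\le0 .
\end{align*}
So $z(a)\ge0$. Letting $\lambda\to\infty$ and then $\epsilon\downarrow0$ gives $q'_{ab}\ge q_{ab}$.

\smallskip
\emph{Step 5. No jump is created.} Fix $0<r<|\Phi(a)-\Phi(b)|/2$ and put $\chi:=\chi_{a,r}$ and $u:=\chi_{b,r}$, so that $\chi u=0$. Let $z_\lambda:=(w_b-u)^+$. Since $z_\lambda(b)=0$, we have $\cE_\lambda(w_b,z_\lambda)=0$. Applying \eqref{EQOFF} to $(w_b-u)^-$ and $z_\lambda$, we get
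\[
 \cE_\lambda(z_\lambda,z_\lambda)\le\cE_\lambda(w_b-u,z_\lambda)=-\cE_\lambda(u,z_\lambda)\le-\cE(u,z_\lambda).
\]
By \eqref{EQCO}, both $\cE(z_\lambda,z_\lambda)$ and $\int z_\lambda^2d\nu_\lambda$ are therefore bounded in $\lambda$. Along some sequence $\lambda\to\infty$, $z_\lambda$ converges weakly in $\cF$ to a function $z\ge0$, and $\sup_\mu\int z^2d\nu_\mu<\infty$. Hence $z$ is square integrable for both marginals of $U$, and $z=0$ on $I$. By \eqref{EQY}, $z=0$ on $Y$ as well.

We claim that $z=0$ on $\hd$. Fix $\delta>0$ and let $A:=\{x\in\hd:z(x)>\delta\}$. By (C2), both marginals of $N^*$ give $A$ the finite mass $U(A\times B)$, so $1_A\in\cF$. The equation $\cE_\lambda(w_b,1_A)=0$ reads
\[
 \int_{A\times B}w_b(x)\,U(dx,dx')=\int_{A\times B}w_b(x')\,(U-U_\lambda)(dx,dx').
\]
The right side tends to zero. Since $z_\lambda\le w_b$ and $U\ge U_1$, we get $\int_Az\,d\nu_1=0$. This proves the claim.

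Thus $z$ is carried by $\partial$. Reindex the sum in $e_c(z,\chi)$ and use (C2) to obtain
\[
 \cE(z,\chi)=\int z(x')\big(\chi(x')-\chi(x)\big)\,U(dx,dx').
\]
The integral converges absolutely by the Cauchy--Schwarz inequality. It follows that
\begin{equation}\label{EQPOS}
 \cE(z,\chi)+U(\chi\otimes z)\ge0 .
\end{equation}

Finally, $w_b=z_\lambda+w_b\wedge u$ and $\cE_\lambda(w_b,\chi)=0$. For $\mu\le\lambda$, \eqref{EQOFF} therefore gives
\begin{align*}
 \cE(z_\lambda,\chi)+U_\mu(\chi\otimes z_\lambda)+\lambda m_aw_b(a)
 &\le\cE_\lambda(z_\lambda,\chi)\\
 &=N_\lambda\big(\chi\otimes(w_b\wedge u)\big)\le N_\lambda(\chi\otimes u).
\end{align*}
Let $\lambda\to\infty$ along the chosen sequence, and then let $\mu\to\infty$. Since $N^*(\chi\otimes u)<\infty$, \eqref{EQPOS} yields $m_aq'_{ab}\le N_\infty(\chi\otimes u)$. As $r\downarrow0$ the right side decreases to $N_\infty(A_a\times A_b)$, which equals $f_{ab}$ by (C2). Hence $q'_{ab}=q_{ab}$.

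\smallskip
\emph{Step 6. The remaining diagonal entries.} Suppose that $a\in I$ and $q'_a<\infty$. Then $\sum_jf_{aj}\le m_aq'_a<\infty$. By \eqref{EQWA} with $v=w_a$,
\[
 \cE(w_a,w_a)\le\lambda m_aw_a(a)\big(1-w_a(a)\big),
\]
and this is bounded as $\lambda\to\infty$. A weak limit $w\in\cF$ of $w_a$ equals $1_a$ on $I$, and it vanishes on $Y$ by \eqref{EQY}. Therefore $N^*(\{a\}\times Y)\le N^*[w]<\infty$.
\end{proof}

\subsection{Existence criteria}

It remains to find a completion. The key observation is that the closure of a countable bounded set without isolated points in the Hilbert cube is uncountable. So there are fictitious states as close as we please to every real one.

\begin{theorem}\label{THMMIX}
Assume \emph{(\textbf H)}, and let $\check f$ be given by \eqref{EQFC}.
\begin{itemize}
\item[(1)] If $(Q,m)$ is realizable, then $\cD$ separates the points of $I$.
\item[(2)] If $\cD$ contains a perfect family, then $(Q,m)$ is realizable.
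\item[(3)] Suppose that
\begin{equation}\label{EQINF}
 \sum_{b\in I\setminus\{a\}}(\check f_{ab}+\check f_{ba})=\infty\qquad\text{for every }a\in I .
\end{equation}
Then $(Q,m)$ is realizable if and only if $\cD$ separates the points of $I$.
\end{itemize}
\end{theorem}
\begin{proof}
Part (1) is contained in Lemma~\ref{LMNEC}. For the other parts, discard the set $C$ of Lemma~\ref{LMRED}. Let $\{u_k\}\subset\cD$ be a countable family separating the points of $I$, and take $\check u_k$ from Theorem~\ref{THMTR}. Choose $\epsilon_k>0$ with
\[
 \sum_k\epsilon_k^2\big(\|\check u_k\|_\infty^2+N[\check u_k]\big)<\infty,
\]
and put $\Phi:=(\epsilon_k\check u_k)_k$. Then $N[\Phi]<\infty$, $\Phi$ is injective on $I$, and $\Phi(B)$ is relatively compact in $\ell^2$. The topology induced by $\Phi$ on $I$ is the one generated by $\{u_k\}$. If \eqref{EQINF} holds, then $N[\Phi]<\infty$ shows that no point of $\Phi(I)$ is isolated. So (3) follows from (1) and (2).

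To prove (2), suppose that the family is perfect, and let $K$ be the closure of $\Phi(I)$. It is compact and has no isolated point, so each of its nonempty open subsets is uncountable. We can therefore choose the following points of $K\setminus\Phi(I)$:
\begin{itemize}
\item $y_{ab}$, for distinct $a,b\in I$, with $|y_{ab}-\Phi(a)|\le|\Phi(a)-\Phi(b)|$;
\item $y_{a,n}$, for $a\in I$ and $n\ge1$, with $\sum_{a,n}|y_{a,n}-\Phi(a)|^2<\infty$.
\end{itemize}
Let $Y$ be the set of these points, taken disjoint from $B$, and put $\Phi(y):=y$ on $Y$. For $y\in Y$ and $n\geq1$ choose $a_{y,n}\in I$ so that $\sum_{y,n}|\Phi(a_{y,n})-y|^2<\infty$. If $I\ne\emptyset$, fix also a point $y_0\in Y$. Let $\Pi$ be the sum of the following measures:
\begin{itemize}
\item[(i)] for distinct $a,b\in I$, the image of $N|_{A_a\times A_b}$ under $(x,x')\mapsto(x,x',y_{ab})$;
\item[(ii)] the rest of $N$, each pair $(x,x')$ being regarded as a cycle of length two;
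\item[(iii)] unit masses on the cycles $(a,y_{a,n})$ and $(a_{y,n},y)$, and mass $m_a$ on the cycle $(a,y_0)$ for each $a\in I$.
\end{itemize}

The first edges of the cycles in (i) and (ii) make up $N$. Let $G$ consist of all the other edges. Those start in $I\cup\partial\cup Y$ and end in $I\cup\hd\cup Y$. Each of them has an endpoint in $Y$ or is the reverse of an edge from (ii), so none lies in $A_a\times A_b$ with $a\ne b$. This proves (C2).

In (i) each added edge has $\Phi$-length at most $2|\Phi(x)-\Phi(x')|$. Together with the choices made for (iii), this gives (C1). The cycles in (iii) also give (C3), and $N^*(\{a\}\times Y)=\infty$ for all $a\in I$. Proposition~\ref{PROP} now shows that $(Q,m)$ is realizable.
\end{proof}

We now come to the main result. When $S=\emptyset$, assumption (\textbf H) is void and $\cD$ consists of all bounded functions with $\mathbf D(u)<\infty$.

\begin{theorem}\label{THMTI}
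Suppose that $q_i=\infty$ for every $i\in E$.
\begin{itemize}
\item[(1)] The pair $(Q,m)$ is realizable if and only if $\cD$ contains a perfect family. The chain can then be chosen irreducible, so that $m$ is its only invariant distribution.
\item[(2)] If $\sum_j(f_{ij}+f_{ji})=\infty$ for every $i$, in particular under the hypothesis \eqref{EQW} of Williams, then $(Q,m)$ is realizable if and only if \eqref{EQCOND} holds.
\end{itemize}
\end{theorem}
\begin{proof}
In (1), necessity is Lemma~\ref{LMNEC} and sufficiency is Theorem~\ref{THMMIX}(2). Let $L$ be a communicating class of the chain constructed there. Since $m$ is finite, invariant and strictly positive, both $L$ and its complement are closed. So $w:=\lambda W_\lambda1_L$ equals $1_L$ on $E$. Testing its defining equation with $w$ gives $\cE(w,w)=0$. The cycles $(a,y_0)$ then force $w(a)=w(y_0)$ for all $a$, and hence $L=E$.

For (2), truncation shows that \eqref{EQCOND} holds exactly when $\cD$ separates points. Since $\check f=f$, Theorem~\ref{THMMIX}(3) applies.
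\end{proof}

\begin{remark}
\begin{itemize}
\item[(1)] Let $E=\mathbb Q\cap[0,1]$ and $q_i=\infty$ for all $i$. If $\sum f_{ij}(i-j)^2<\infty$, the identity function alone is a perfect family. So $(Q,m)$ is realizable even when every jump recorded by $Q$ goes to the right. The case $f=0$ is the $Q$-matrix of Feller and McKean.
\item[(2)] If $S=\emptyset$ and $f$ is symmetric, replace the cycles in \emph{(i)} by one cycle $(a,b)$ of mass $f_{ab}$ for each unordered pair. Then $\cE_\lambda$ is symmetric and the chain is reversible. Hence a totally instantaneous pair $(Q,m)$ is realizable if and only if the pair with flux $(f_{ij}+f_{ji})/2$ is realizable by a reversible chain.
\item[(3)] If \eqref{EQW} holds for all $i$ and $I$ has at most one point, then $Y=\emptyset$, $\Phi=0$ and the cycles \emph{(ii)} form a completion. So Proposition~\ref{PROP} also gives existence in the two cases treated in \cite{ZLH}.
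\end{itemize}
\end{remark}

\subsection{On isolated instantaneous states}

By a diagonal argument, the infimum in \eqref{EQCOND} is the supremum of the corresponding infima over finite subnetworks. Thus \eqref{EQCOND} is a Borel condition on $Q$. We show that no Borel condition can do the same job once \eqref{EQINF} is dropped.

Let $E:=\mathbb N^{<\mathbb N}$ be the set of finite sequences, and let $m$ be any strictly positive probability on it. For $t\neq\emptyset$ write $t^-$ for the parent of $t$. Write $[s]$ for the set consisting of $s$ and its descendants, and put $o:=(0)$. Fix numbers $0<r_t\le1$ with $\sum_tr_t<\infty$.

For a tree $T\subset E$ containing $\emptyset$ and $o$, let $T^+$ consist of the nodes of $T$ and all their children. Put
\[
 f_{t\,t^-}=f_{t^-t}=1/r_t\qquad(t\in T^+\setminus\{\emptyset\}),
\]
and let all other entries be zero. Then increase the single entry $f_{\emptyset o}$ by $1$. Let $Q_T$ be the matrix with this flux and with $m_iq_i=\sum_jf_{ij}$.

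The matrix $Q_T$ satisfies \eqref{EQW} for all $i$, and its set of instantaneous states is $T$. Every stable state is absorbing or jumps straight to its parent. The functions $1_{[s]}$, $s\in T$, belong to $\cD$ and separate the points of $T$.

\begin{theorem}\label{THMNB}
The pair $(Q_T,m)$ is realizable if and only if $T$ has an infinite branch. Consequently the set of matrices $Q$ which satisfy \eqref{EQW} for all $i$ and for which $(Q,m)$ is realizable is not Borel in $[-\infty,\infty)^{E\times E}$.
\end{theorem}
\begin{proof}
States outside $T^+$ are absorbing, and a chain preserving $m$ cannot enter them. We may therefore work on $T^+$.

Suppose first that $(t_n)$ is an infinite branch. Here $U$ is carried by the pairs $(a,a)$ with $a\in T$. Take $Y:=\{y\}$, and let $\Pi$ consist of $U$, of mass $1/r_t$ on $(t,t^-)$ for $t\in T\setminus\{\emptyset\}$, and of unit masses on $(\emptyset,o,y)$ and on each $(t_n,y)$.

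Extend $1_{[s]}$ to $y$ by the value $1$ if $s$ lies on the branch and by $0$ otherwise. Extend it by $0$ on the null set $\partial\cup\hd$. These functions, for $s\in T$, have finite $N^*$-energy and separate the points of $T\cup\{y\}$. With sufficiently small weights they are the coordinates of a map $\Phi$ satisfying (C1)--(C3). By Proposition~\ref{PROP}, $(Q_T,m)$ is realizable.

Suppose now that $T$ has no infinite branch and that $P$ realizes $(Q_T,m)$. Give $T^+$ the path metric $\rho$ in which the edge from $t$ to $t^-$ has length $r_t$. This space is compact. Indeed, for any sequence there is a node $s$ such that $[s]$ contains infinitely many terms while $[t]$ does so for no child $t$ of $s$. Those terms converge to $s$, because $\sum_tr_t<\infty$.

Since $|u(s)-u(t)|^2\le\rho(s,t)\mathbf D(u)$, the algebra $\cA$ of \S\ref{TRACE} consists of continuous functions. It separates points by Lemma~\ref{LMNEC}. The set $A:=[o]\cap T^+$ is open and closed, so the Stone--Weierstrass theorem gives $u\in\cA$ with $|u-1_A|<1/3$. It follows that the measures $J_t$ are bounded on the compact set $(A\times A^c)\cup(A^c\times A)$. Let $J$ be a weak limit there along a sequence $t\downarrow0$. By invariance,
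\begin{equation}\label{EQBAL}
 J(A\times A^c)=J(A^c\times A).
\end{equation}

Fix $i\in A$ and $j\notin A$, and put $w:=\lambda R_\lambda1_j$ and $\hat w:=\lambda\hat R_\lambda1_i$. Both are continuous. We have
\begin{align*}
 &\sum_{k,l}J_t(k,l)\hat w(k)w(l)\big(1_A(k)-1_A(l)\big)\\
 &\qquad=\Big\langle1_A\hat w,\frac{P(t)w-w}t\Big\rangle-\Big\langle\frac{\hat P(t)\hat w-\hat w}t,1_Aw\Big\rangle .
\end{align*}
As $t\downarrow0$ the two difference quotients converge boundedly to $\lambda(w-1_j)$ and $\lambda(\hat w-1_i)$. Hence
\[
 \int\hat w(k)w(l)\big(1_A(k)-1_A(l)\big)\,J(dk,dl)=\lambda^2m_iR_\lambda(i,j).
\]
Letting $\lambda\to\infty$, we get $J(\{(i,j)\})=f_{ij}$. The same holds with $A$ and $A^c$ exchanged. As $T^+$ is countable, $J(A\times A^c)=1/r_o$ and $J(A^c\times A)=1/r_o+1$. This contradicts \eqref{EQBAL}.

Finally, the map $T\mapsto Q_T$ is continuous, and the set of trees on $\mathbb N$ with an infinite branch is not Borel, see Theorem~27.1 of \cite{Ke}. Adding $\emptyset$ and $o$ to a tree does not affect whether it has such a branch. The last assertion follows.
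\end{proof}

To summarize, $Q$ fixes the jump part of the trace on the instantaneous states. Under \eqref{EQINF} the rest of the trace can always be supplied through fictitious states, and the only obstruction is that of finite energy. Without \eqref{EQINF}, a single unbalanced jump can be repaired or not according to whether a tree has an infinite branch. We leave open a full description of the realizable pairs in that regime.

\end{document}
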